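\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cls}[1]{[\![#1]\!]}
\newcommand{\Osh}{\mathscr{M}}
\newcommand{\Oshp}{\overline{\mathscr{M}_+}}
\newcommand{\Gpd}{\mathscr{G}}
\newcommand{\Sub}{\mathscr{H}}
\newcommand{\Sat}{\mathscr{X}}
\newcommand{\Closed}{\mathscr{C}}
\newcommand{\Cell}{\mathcal{U}}
\newcommand{\Hyp}{\mathcal{S}}

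\begin{document}

\title[The Satake groupoid and the Grassmannian]{The Satake groupoid, the $b$-groupoid and the Grassmannian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradd, Higson and Yuncken have shown that three groupoids attached to a real reductive group agree over the maximal Satake compactification: a groupoid of cosets, a quotient of the transformation groupoid of Oshima's manifold, and a $b$-groupoid. We shall give a short proof of their theorem, including the construction of Oshima's manifold. Coordinates on the manifold are read off from a Grassmannian. In these coordinates the transformation groupoid visibly submerses onto the $b$-groupoid, and both identifications follow. We also supply a central factor that the statement requires when the center of the group is not compact.
\end{abstract}

\maketitle

\section{Introduction}

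Let $G$ be a real reductive group. Its maximal compact subgroups, together with their limits among the closed subgroups of $G$, make up the maximal Satake compactification $\Sat$ \cite{Satake,GJT}. By a construction of Mohsen \cite{Mohsen}, the cosets of all these subgroups form a groupoid $\Gpd_\Sat$. This is the \emph{Satake groupoid} of Bradd, Higson and Yuncken \cite{BHY}, who use it in \cite{BHY2} to study the tempered dual of $G$.

The main theorem of \cite{BHY} describes $\Gpd_\Sat$ in two further ways. Both involve Oshima's $G$-space $\Osh$ \cite{Oshima}, which comes with a family of subgroups $H_m\subseteq G$ $(m\in\Osh)$, with subsets $\Hyp_\alpha$ indexed by the simple restricted roots, and with a distinguished orbit $\Osh_+$. Our aim is to give a simpler proof of that theorem, in the following form. The definitions are recalled in Sections~\ref{sec-definitions} and~\ref{sec-b-definition}; the group $A_\Sigma$ is the split component of the center of $G$.

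\begin{theorem*}
Let $G$ be a real reductive group.
\begin{enumerate}[\rm (i)]
\item The space $\Osh$ is a compact smooth $G$-manifold, and the $\Hyp_\alpha$ give it a simple normal crossing structure.
\item The groups $H_m$ form a normal Lie subgroupoid of $G\ltimes\Osh$. The quotient $\Gpd_\Osh$ is a Lie groupoid, and the action of $G$ on normal bundles, together with the projection $G\to A_\Sigma$, induces an isomorphism of Lie groupoids
\[
\Gpd_\Osh\cong\Gamma(\Osh)\times A_\Sigma ,
\]
where $\Gamma(\Osh)$ is the $b$-groupoid. In particular $\Gpd_\Osh\cong\Gamma(\Osh)$ if $G$ has compact center.
\item The map $m\mapsto H_m$ is a $G$-equivariant homeomorphism from $\Oshp$ to $\Sat$, and $[g,m]\mapsto gH_m$ is an isomorphism of topological groupoids from the reduction of $\Gpd_\Osh$ to $\Oshp$ onto $\Gpd_\Sat$.
\end{enumerate}
\end{theorem*}

The factor $A_\Sigma$ is absent from the statement in \cite[Sec.\,5.4]{BHY}, but it cannot be omitted: at a point of $\Osh_+$ the isotropy group of $\Gpd_\Osh$ is $A_\Sigma$, while that of $\Gamma(\Osh)$ is trivial. For instance, if $G$ is the group of positive reals, then $\Osh$ is a point and $\Gpd_\Osh=G$. The formula for the open part of $\Gpd_\Sat$ in the introduction to \cite{BHY} does take this factor into account.

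The argument in \cite{BHY} begins by proving that Oshima's subgroups form a smooth family. That step uses a normalizer theorem of Moore and a spectral argument. Together with a conjugacy theorem of Tits, a properness argument and three applications of Godement's criterion, it leads to the smooth structures on $\Osh$ and $\Gpd_\Osh$. The two comparisons are then made separately.

We shall go in the opposite direction, and none of those steps will be needed. The Lie algebra of $H_m$ is a point in a Grassmannian, from which coordinates for $m$ can be extracted by linear algebra. This makes $\Osh$ a manifold (Section~\ref{sec-oshima}). A one-line formula then shows that $G\ltimes\Osh\to\Gamma(\Osh)\times A_\Sigma$ is a surjective submersion (Section~\ref{sec-b}). The family $\{H_m\}$ is its kernel, and so is smooth automatically. The cosets are its fibers, and so their topology is determined by the fact that submersions are open (Section~\ref{sec-satake}). Apart from Fell's observation that his topology is Hausdorff, we shall quote only the textbook structure theory listed in Section~\ref{sec-background}.

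Several of the ingredients have a history. The space $\Osh$, its charts and the proof of its compactness go back to Oshima \cite{Oshima}; we use the presentation in \cite{BHY}, where the groupoid $\Gpd_\Osh$ and its description over one chart also appear. Compactifying a symmetric space inside a Grassmannian of subalgebras is an idea of Demazure and of De Concini and Procesi \cite{DCP}. For the Satake compactification it was carried out by Ji and Lu \cite{JiLu}; see also Borel and Ji \cite{BorelJi}, who in addition obtain $\Osh$ by gluing copies of $\Sat$. The infinitesimal counterpart of our submersion is known as log homogeneity in algebraic geometry, where its kernel is described by Brion \cite[Sec.\,2.1]{Brion}, and as $b$-transitivity in the work of Albin, Dimakis, Melrose and Vogan \cite{ADMV}. No result from these works will be assumed. What is offered here is the way in which the ideas are combined.

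\section{The Satake groupoid and the Oshima groupoid}
\label{sec-definitions}

In this section we shall fix notation and recall the definitions from \cite{BHY}. For the moment the Oshima space and its groupoid will carry no topology.

\subsection{Background on reductive groups}
\label{sec-background}

As in \cite{BHY}, reductive groups are those of Knapp \cite[Sec.\,VII.2]{Knapp}. Fix a Cartan involution $\theta$, a compatible nondegenerate invariant form on $\lie g$, and an Iwasawa decomposition $G=NAK$. Let $M$ be the centralizer of $\lie a$ in $K$, let $\overline N=\theta[N]$, and let $\Sigma$ be the set of simple restricted roots. For $I\subseteq\Sigma$, let $\lie a_I$ be the intersection of the kernels of the roots in $I$, let $A_I=\exp\lie a_I$, let $L_I$ be the centralizer of $\lie a_I$ in $G$, and let $K_I=K\cap L_I$. Let $\overline N_I=\exp\overline{\lie n}_I$, where $\overline{\lie n}_I$ is the sum of the negative root spaces whose roots are nonzero on $\lie a_I$.

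We shall use the following standard facts; see \cite[Ch.\,VII and Sec.\,VIII.4]{Knapp}.
\begin{enumerate}[\rm (a)]
\item $G=KA^-K$, where $A^-=\{a\in A: a^\alpha\le1\ \forall\alpha\in\Sigma\}$. The maximal compact subgroups of $G$ are the conjugates of $K$.
\item $L_I$ has the Iwasawa decomposition $(N\cap L_I)AK_I$, and $M$ meets every component of $K_I$. The group $L_I$ normalizes the closed subgroup $\overline N_I$, and $\overline N=(\overline N\cap L_I)\overline N_I$.
\item The Bruhat cell $NMA\overline N$ is open and dense in $G$.
\item $A_\Sigma$ is central, and it is trivial if and only if the center of $G$ is compact. The group $G$ is the direct product of $A_\Sigma$ and a closed subgroup containing $K$ and $N$.
\end{enumerate}
Write $\chi\colon G\to A_\Sigma$ for the projection in (d). Since $a\mapsto(a^\alpha)_{\alpha\in\Sigma}$ maps $A$ onto $\R^\Sigma_+$ with kernel $A_\Sigma$, we have an isomorphism
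\begin{equation}
\label{eq-A}
A\stackrel{\cong}{\longrightarrow}\R^\Sigma_+\times A_\Sigma,\qquad a\longmapsto\bigl((a^\alpha)_{\alpha\in\Sigma},\chi(a)\bigr).
\end{equation}
Products, squares, absolute values, signs and inequalities in $\R^\Sigma$ are to be understood coordinatewise. The group $A$ acts on $\R^\Sigma$ by $(a\cdot t)_\alpha=a^\alpha t_\alpha$.

\subsection{Definition of the Satake groupoid}

Let $\Closed(G)$ be the set of nonempty closed subsets of $G$. Its \emph{Fell topology} is generated by the sets
\[
\{\,C: C\cap O\ne\emptyset\,\}\quad\text{and}\quad\{\,C:C\cap Q=\emptyset\,\},
\]
with $O\subseteq G$ open and $Q\subseteq G$ compact. It is Hausdorff \cite[Thm.\,1]{Fell}.

\begin{definition}
The \emph{Satake compactification} $\Sat$ is the closure of the set of maximal compact subgroups in the space of closed subgroups of $G$. The \emph{Satake groupoid} is the subspace
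\[
\Gpd_\Sat=\{\,gS: g\in G,\ S\in\Sat\,\}\subseteq\Closed(G).
\]
The source of $C$ is $C^{-1}C$, its target is $CC^{-1}$, and composition is multiplication of subsets.
\end{definition}

\subsection{Definition of the Oshima space and groupoid}

For a positive root $\gamma=\sum n_\alpha\alpha$ and $s\in\R^\Sigma$, let $s^\gamma$ be the monomial $\prod s_\alpha^{n_\alpha}$. Define subspaces of $\lie g$ by
\[
V_s=\lie m\oplus\bigoplus_{\gamma>0}\{\,\theta X+s^\gamma X: X\in\lie g_\gamma\,\}
\qquad\text{and}\qquad \lie h_t=V_{t^2}.
\]
Since $\Ad_a(\theta X+s^\gamma X)=a^{-\gamma}(\theta X+a^{2\gamma}s^\gamma X)$, we have $\Ad_a\lie h_t=\lie h_{a\cdot t}$. If $t_I\in\R^\Sigma$ is the indicator function of $I$, then $\lie h_{t_I}=\lie k_I\oplus\overline{\lie n}_I$. This is the Lie algebra of the closed subgroup $H_I=K_I\overline N_I$.

\begin{definition}
For $t\in\R^\Sigma$, write $|t|=a\cdot t_I$ with $a\in A$ and $I\subseteq\Sigma$, and set $H_t=aH_Ia^{-1}$.
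\end{definition}

The element $a$ is unique modulo $A_I$, which normalizes $H_I$. So $H_t$ is well defined, its Lie algebra is $\lie h_t$, and $H_{a\cdot t}=aH_ta^{-1}$ for all $a\in A$. By (b), $H_t$ is the product of $M$ with its identity component, which is how it is defined in \cite{BHY}. If no coordinate of $t$ vanishes, then $H_t$ is conjugate to $H_\Sigma=K$.

\begin{definition}
\label{def-oshima}
The \emph{Oshima space} $\Osh$ is the quotient of $G\times\R^\Sigma$ by the equivalence relation
\[
(g,t)\sim(gha,a^{-1}\cdot t)\qquad(h\in H_t,\ a\in A).
\]
The class of $(g,t)$ is written $\cls{g,t}$, and $G$ acts by left multiplication on the first entry. For $m=\cls{g,t}$ we put
\[
H_m=gH_tg^{-1},\qquad \pi(m)=\Ad_g\lie h_t,\qquad \sign(m)=\sign(t).
\]
Finally, $\Hyp_\alpha=\{m:\sign(m)_\alpha=0\}$, and $\Osh_+$ is the set where all signs are $+1$.
\end{definition}

Thus $\cls{gah,t}=\cls{g,a\cdot t}$ for $a\in A$ and $h\in H_t$, and $\pi(m)$ is the Lie algebra of $H_m$. The group $H_m$ fixes $m$, and $H_{gm}=gH_mg^{-1}$. So
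\[
\Sub_\Osh=\{\,(h,m):h\in H_m\,\}
\]
is a normal subgroupoid of the transformation groupoid $G\ltimes\Osh$, in which $(g,m)$ is an arrow from $m$ to $gm$.

\begin{definition}
The \emph{Oshima groupoid} is $\Gpd_\Osh=(G\ltimes\Osh)/\Sub_\Osh$. Its elements are the classes $[g,m]$, where $[g,m]=[g',m]$ if and only if $gH_m=g'H_m$.
\end{definition}

\section{The Oshima space}
\label{sec-oshima}

In this section we shall prove part (i) of the theorem, by viewing $\pi$ as a $G$-equivariant map from $\Osh$ to the Grassmannian of subspaces of $\lie g$ of dimension $\dim\lie k$.

\subsection{An open cell in the Grassmannian}

Let $\Omega$ be the open subset of the Grassmannian consisting of the complements to $\lie a\oplus\lie n$. It is $N$-invariant and contains every $V_s$, so there is a smooth map
\[
\varphi\colon N\times\R^\Sigma\longrightarrow\Omega,\qquad\varphi(n,s)=\Ad_nV_s .
\]

\begin{lemma}
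\label{lem-retraction}
There is a smooth map $r\colon\Omega\to N\times\R^\Sigma$ with $r\circ\varphi=\mathrm{id}$.
\end{lemma}

\begin{proof}
Fix $Z\in\lie a$ on which no root vanishes. We recall Harish-Chandra's observation that $n\mapsto\Ad_nZ-Z$ is a diffeomorphism from $N$ to $\lie n$. Indeed, if $n=\exp(\sum X_\gamma)$, then the $\lie g_\gamma$-component of $\Ad_nZ-Z$ is $-\gamma(Z)X_\gamma$ plus a polynomial in the $X_\delta$ of smaller height, so the map has a polynomial inverse.

If $V\in\Omega$, then $V^\perp$ is a complement to $(\lie a\oplus\lie n)^\perp=\lie m\oplus\lie n$. So $V^\perp$ meets $Z+\lie m+\lie n$ in a single vector, which depends smoothly on $V$. Define $n(V)\in N$ by requiring $\Ad_{n(V)}Z-Z$ to be the $\lie n$-component of that vector. If $V=\Ad_nV_s$, then the vector is $\Ad_nZ$, because $Z\perp V_s$. Hence $n(V)=n$.

Next, $\Ad_{n(V)}^{-1}V$ is the graph of a linear map $F_V\colon\lie m\oplus\theta[\lie n]\to\lie a\oplus\lie n$ that depends smoothly on $V$. For each $\alpha\in\Sigma$ choose $X_\alpha\in\lie g_\alpha$ and a linear functional $\ell_\alpha$ on $\lie g$ with $\ell_\alpha(X_\alpha)=1$, and put $s_\alpha(V)=\ell_\alpha(F_V\theta X_\alpha)$. If $V=\Ad_nV_s$, then $s_\alpha(V)=s_\alpha$. So we may take $r(V)=(n(V),s(V))$.
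\end{proof}

\subsection{Conjugacy of the subalgebras}

The next lemma is our substitute for the theorems of Moore and Tits. Its proof is the familiar device of intersecting two dense open subsets of a group.

\begin{lemma}
\label{lem-conjugacy}
If $\Ad_g\lie h_t=\lie h_{t'}$, then $g\in aH_t$ for some $a\in A$ with $a\cdot|t|=|t'|$.
\end{lemma}

\begin{proof}
By (b), $NAH_I=NL_I\overline N_I\supseteq NMA\overline N$. The last set is invariant under right translation by $A$, and therefore
\begin{equation}
\label{eq-dense}
NAH_t\supseteq NMA\overline N\qquad\forall t\in\R^\Sigma .
\end{equation}
It follows from (c) that $NAH_t$ meets $NAH_{t'}g$. So $g=h'nah$ with $h'\in H_{t'}$, $n\in N$, $a\in A$ and $h\in H_t$. The hypothesis now reads $\Ad_{na}\lie h_t=\lie h_{t'}$, or
\[
\varphi\bigl(n,(a\cdot t)^2\bigr)=\varphi(e,t'^2).
\]
Since $\varphi$ is injective, $n=e$ and $a\cdot|t|=|t'|$. Then $H_{t'}=aH_ta^{-1}$, and so $g=h'ah\in aH_t$.
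\end{proof}

\subsection{Local coordinates on the Oshima space}

\begin{lemma}
\label{lem-cell}
The map $(n,t)\mapsto\cls{n,t}$ is a bijection from $N\times\R^\Sigma$ onto the set $\Cell=\pi^{-1}[\Omega]$.
\end{lemma}

\begin{proof}
The point $m=\cls{n,t}$ lies in $\Cell$, and it determines both $(n,t^2)=r(\pi(m))$ and $\sign(t)$. So the map is injective.

Suppose that $V=\Ad_g\lie h_t$ lies in $\Omega$. Choose $t_j\to t$ with no coordinate of $t_j$ equal to zero. Each $\Ad_g\lie h_{t_j}$ is a conjugate of $\lie k$, and so, as $G=NAK$, it has the form $\varphi(n_j,s_j)$ with $s_j\in\R^\Sigma_+$. Applying $r$, we see that $(n_j,s_j)$ converges to a point $(n,s)$ with $s\ge0$. Hence $V=\varphi(n,s)=\Ad_n\lie h_{\sqrt s}$. By Lemma~\ref{lem-conjugacy}, $g\in naH_t$ for some $a\in A$, and so $\cls{g,t}=\cls{n,a\cdot t}$.
\end{proof}

Consider now the open set
\[
D=\{\,(g,t):\Ad_g\lie h_t\in\Omega\,\}=\{\,(g,t):\cls{g,t}\in\Cell\,\}\subseteq G\times\R^\Sigma .
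\]

\begin{lemma}
\label{lem-smooth}
There are smooth maps $\nu\colon D\to N$ and $\lambda\colon D\to\R^\Sigma_+$ such that
\[
\cls{g,t}=\cls{\nu(g,t),\lambda(g,t)\,t}\qquad\forall(g,t)\in D.
\]
Moreover $\nu(na,t)=n$ and $\lambda(na,t)=(a^\alpha)_{\alpha\in\Sigma}$ for all $n\in N$, $a\in A$ and $t\in\R^\Sigma$.
\end{lemma}

\begin{proof}
For $(g,t)\in D$ write $\cls{g,t}=\cls{n,t'}$, as in Lemma~\ref{lem-cell}. Then
\[
(n,t'^2)=r(\Ad_gV_{t^2})\quad\text{and}\quad\sign(t')=\sign(t).
\]
So $n=\nu(g,t)$ is smooth, and $t_\alpha'^2=\sigma_\alpha(g,t^2)$, where $\sigma_\alpha(g,s)=s_\alpha(\Ad_gV_s)$ is smooth on an open subset of $G\times\R^\Sigma$ and vanishes when $s\ge0$ and $s_\alpha=0$. It follows that
\[
t_\alpha'^2=c_\alpha(g,t)\,t_\alpha^2
\]
for a smooth function $c_\alpha\ge0$ on $D$. Indeed, near a point where $t_\alpha=0$ the quotient $\sigma_\alpha(g,t^2)/t_\alpha^2$ is the average of $\partial\sigma_\alpha/\partial s_\alpha$ as $s_\alpha$ runs from $0$ to $t_\alpha^2$, with the other variables held fixed.

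Put $\lambda_\alpha=\sqrt{c_\alpha}$, so that $t'=\lambda(g,t)t$ depends continuously on $(g,t)$. Since $\cls{g^{-1}n,t'}=\cls{e,t}$, we have
\[
c_\alpha(g^{-1}n,t')\,c_\alpha(g,t)=1
\]
where $t_\alpha\ne0$, and hence everywhere on $D$. So $c_\alpha$ is positive, and $\lambda_\alpha$ is smooth. The last assertion follows from $\cls{na,t}=\cls{n,a\cdot t}$ and the continuity of $\lambda$.
\end{proof}

\begin{example}
For $G=SL(2,\R)$, the map $\cls{g,t}\mapsto g\cdot it$ identifies $\Osh$ with the Riemann sphere \cite[Sec.\,3.4]{BHY}, and $\Cell$ with the complex plane. If $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$, then the lemma is the formula
\[
g\cdot it=\frac{bd+act^2}{d^2+c^2t^2}+i\,\frac{t}{d^2+c^2t^2}.
\]
The Grassmannian only records $t^2$, and so it folds the sphere along its equator.
\end{example}

\subsection{The smooth structure and the normal crossing structure}

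Following \cite[Sec.\,5.2]{BHY}, we call a finite family of closed hypersurfaces in a connected manifold a \emph{simple normal crossing structure} if the hypersurfaces are connected, if they are locally given by distinct coordinate hyperplanes, and if the complement of any $k$ of them has exactly $2^k$ components.

\begin{theorem}
\label{thm-manifold}
There is a unique smooth manifold structure on $\Osh$ for which $G\times\R^\Sigma\to\Osh$ is a submersion. The manifold $\Osh$ is compact and connected, $G$ acts smoothly on it, and the $\Hyp_\alpha$ form a simple normal crossing structure.
\end{theorem}

\begin{proof}
The bijections
\[
\psi_g\colon N\times\R^\Sigma\longrightarrow g\,\Cell,\qquad\psi_g(n,t)=\cls{gn,t}\qquad(g\in G)
\]
have images that cover $\Osh$. Given $x,g,g'\in G$, write $y=g'^{-1}xgn$. The point $x\cdot\psi_g(n,t)$ lies in $g'\Cell$ if and only if $(y,t)$ lies in the open set $D$, and then
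\begin{equation}
\label{eq-action}
x\cdot\psi_g(n,t)=\psi_{g'}\bigl(\nu(y,t),\lambda(y,t)\,t\bigr).
\end{equation}
With $x=e$, this shows that the $\psi_g$ form a smooth atlas. With $x$ variable, it shows that the action is smooth. The topology is Hausdorff, because $\pi$ is continuous and each of its fibers lies in a single chart $g\,\Cell=\pi^{-1}[\Ad_g\Omega]$.

The quotient map $(g,t)\mapsto g\cdot\psi_e(e,t)$ is smooth, is $G$-equivariant, and restricts to a chart on $N\times\R^\Sigma$. So it is a submersion. A surjective submersion determines the smooth structure on its target, whence uniqueness.

A point with no zero sign has the form $\cls{g,\varepsilon}$ with $\varepsilon\in\{\pm1\}^\Sigma$. Here $H_\varepsilon=K$, so by (a) the point equals $\cls{k,a\cdot\varepsilon}$ with $k\in K$ and $a\in A^-$. The image of the compact set $K\times[-1,1]^\Sigma$ is therefore dense, and $\Osh$ is compact.

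In each chart, $\Hyp_\alpha$ is the hyperplane $t_\alpha=0$. By \eqref{eq-dense} and (c), $\Cell$ meets every $G$-orbit in a dense subset. So a $G$-invariant set is connected if its intersection with $\Cell$ is connected. This applies to $\Osh$, to each $\Hyp_\alpha$, and to each of the $2^k$ open sets obtained by prescribing $k$ nonzero signs.
\end{proof}

\section{The $b$-groupoid}
\label{sec-b}

In this section we shall prove part (ii) of the theorem.

\subsection{Definition of the $b$-groupoid}
\label{sec-b-definition}

We shall use the version of the groupoid of Monthubert \cite{Monthubert} and of Nistor, Weinstein and Xu \cite{NWX} that is described in \cite[Sec.\,5.2]{BHY}. The normal bundle of $\Hyp_\alpha$ is oriented by the side on which $\sign(m)_\alpha=1$.

\begin{definition}
The arrows from $m$ to $m'$ in the \emph{$b$-groupoid} $\Gamma(\Osh)$ are the triples $(m',T,m)$ in which $\sign(m')=\sign(m)$ and $T$ assigns to each $\Hyp_\alpha$ containing $m$ an orientation-preserving isomorphism $T_\alpha$ from its normal line at $m$ to its normal line at $m'$. Arrows are composed by composing these isomorphisms.
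\end{definition}

The smooth structure is defined using coordinates adapted to the hypersurfaces, and we may use the charts $\psi_g$. The set $\Gamma_{g',g}$ of arrows from $g\,\Cell$ to $g'\Cell$ has the coordinates
\[
(n',\mu,n,t)\in N\times\R^\Sigma_+\times N\times\R^\Sigma ,
\]
where $m=\psi_g(n,t)$, $m'=\psi_{g'}(n',\mu t)$, and $T_\alpha\,\partial/\partial t_\alpha=\mu_\alpha\,\partial/\partial t_\alpha$ when $t_\alpha=0$. Any other adapted coordinates give the same structure, since multiplying $t_\alpha$ by positive smooth functions $u$ near $m$ and $u'$ near $m'$ multiplies $\mu_\alpha$ by $u'(m')/u(m)$. Arrows with the same source and target lie in a common chart, so $\Gamma(\Osh)$ is Hausdorff.

\subsection{Identification of the Oshima groupoid}

An element $x\in G$ preserves signs, and so it induces orientation-preserving maps $[x]$ between normal lines. We obtain a morphism of groupoids
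\[
\Phi\colon G\ltimes\Osh\longrightarrow\Gamma(\Osh)\times A_\Sigma,\qquad\Phi(x,m)=\bigl((xm,[x],m),\chi(x)\bigr).
\]

\begin{proposition}
\label{prop-submersion}
The morphism $\Phi$ is a surjective submersion.
\end{proposition}

\begin{proof}
By \eqref{eq-action}, the coordinates of $\Phi(x,\psi_g(n,t))$ in $\Gamma_{g',g}\times A_\Sigma$ are
\[
\bigl(\nu(y,t),\lambda(y,t),n,t;\chi(x)\bigr),\qquad y=g'^{-1}xgn .
\]
So $\Phi$ is smooth. Now fix $g$ and $g'$, and compose $\Phi$ with the smooth map
\begin{equation}
\label{eq-slice}
\begin{gathered}
N\times A\times N\times\R^\Sigma\longrightarrow G\times\Osh\\
(n',a,n,t)\longmapsto\bigl(g'n'an^{-1}g^{-1},\psi_g(n,t)\bigr).
\end{gathered}
\end{equation}
Here $y=n'a$, so by Lemma~\ref{lem-smooth} the composition is
\[
(n',a,n,t)\longmapsto\bigl(n',(a^\alpha)_{\alpha\in\Sigma},n,t;\chi(g'g^{-1})\chi(a)\bigr).
\]
By \eqref{eq-A}, this is a diffeomorphism onto $\Gamma_{g',g}\times A_\Sigma$. Hence $\Phi$ is surjective, and it is a submersion at each point in the image of \eqref{eq-slice}. Every point $(x,\cls{g,t})$ lies in such an image: take $g'=xg$ and $n'=a=n=e$.
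\end{proof}

\begin{proposition}
\label{prop-kernel}
The arrow $\Phi(x,m)$ is a unit if and only if $x\in H_m$.
\end{proposition}

\begin{proof}
After conjugating, we may assume that $m=\cls{e,t}$ with $|t|=t_I$. Either condition implies that $x$ fixes $m$, and by Definition~\ref{def-oshima} the stabilizer of $m$ is $H_IA_I$. On this group $x\mapsto\Phi(x,m)$ is a smooth homomorphism into the isotropy group $\R_+^{\Sigma\setminus I}\times A_\Sigma$, which is a vector group. The homomorphism is trivial on $K_I$, since $K_I$ is compact. It is trivial on $\overline N_I$, since $\overline{\lie n}_I=[\lie a_I,\overline{\lie n}_I]$. On $A_I$ it is $a\mapsto((a^\alpha)_{\alpha\notin I},\chi(a))$, which is injective by \eqref{eq-A}. So its kernel is $H_I=H_m$.
\end{proof}

\begin{theorem}
\label{thm-b}
The set $\Sub_\Osh$ is a closed embedded normal Lie subgroupoid of $G\ltimes\Osh$. There is a unique smooth structure on $\Gpd_\Osh$ for which the quotient map is a submersion. With it, $\Gpd_\Osh$ is a Lie groupoid, and $\Phi$ induces an isomorphism of Lie groupoids
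\[
\Gpd_\Osh\stackrel{\cong}{\longrightarrow}\Gamma(\Osh)\times A_\Sigma .
\]
\end{theorem}

\begin{proof}
The units of $\Gamma(\Osh)\times A_\Sigma$ form a closed embedded copy of $\Osh$, and $\Sub_\Osh$ is its inverse image under the submersion $\Phi$. So $\Sub_\Osh$ is a closed embedded submanifold, and $\Sub_\Osh\to\Osh$ is a submersion. The morphism $\Phi$ is surjective, is the identity on objects, and has kernel $\Sub_\Osh$. It therefore induces an isomorphism of abstract groupoids. Transport the smooth structure along this isomorphism. The quotient map then becomes $\Phi$, which is a submersion, and this property determines the smooth structure.
\end{proof}

\begin{remark}
Pulling back $\Sub_\Osh\to\Osh$ along $t\mapsto\cls{e,t}$, we find that $\{(h,t):h\in H_t\}$ is a closed submanifold of $G\times\R^\Sigma$ that submerses onto $\R^\Sigma$. In particular it is the closure of the part on which no $t_\alpha$ vanishes. This is the theorem with which the construction in \cite[Sec.\,3.2]{BHY} begins.
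\end{remark}

\section{The Satake groupoid as a reduction of the Oshima groupoid}
\label{sec-satake}

It remains to prove part (iii). We shall treat objects and arrows at the same time.

\subsection{Identification of the Satake groupoid}

The charts show that
\[
\Oshp=\{\,m\in\Osh:\sign(m)\ge0\,\}.
\]
This is a compact, $G$-invariant submanifold with corners. Let $\Gpd_+$ be the reduction of $\Gpd_\Osh$ to it.

\begin{theorem}
\label{thm-satake}
The map
\[
\kappa\colon\Gpd_+\longrightarrow\Closed(G),\qquad\kappa[g,m]=gH_m
\]
is an isomorphism of topological groupoids onto $\Gpd_\Sat$. On objects it is a $G$-equivariant homeomorphism from $\Oshp$ to $\Sat$.
\end{theorem}

\begin{proof}
We first show that $\kappa$ is injective. A coset $C=gH_m$ determines the group $H_m=C^{-1}C$, and hence its Lie algebra $\pi(m)$. So it suffices to check that $\pi$ is injective on $\Oshp$. If $\Ad_g\lie h_t=\Ad_{g'}\lie h_{t'}$ with $t,t'\ge0$, then by Lemma~\ref{lem-conjugacy} we have $g\in g'aH_t$ with $a\cdot t=t'$. Therefore $\cls{g,t}=\cls{g',t'}$.

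The quotient map $q\colon G\times\Oshp\to\Gpd_+$ is continuous and open, being the restriction of a submersion to the full inverse image of $\Gpd_+$. For any subset $E\subseteq G$ and any $\gamma\in\Gpd_+$,
\begin{equation}
\label{eq-hit}
\kappa(\gamma)\cap E\ne\emptyset\quad\Longleftrightarrow\quad\gamma\in q\bigl[E\times\Oshp\bigr].
\end{equation}
The set on the right is open if $E$ is open. It is compact, and hence closed, if $E$ is compact. By the definition of the Fell topology, $\kappa$ is continuous.

The open sets $\{C:C\cap O\ne\emptyset\}$, with $O$ open and relatively compact, cover $\Closed(G)$. By \eqref{eq-hit}, the inverse image of such a set lies in the compact set $q[\overline O\times\Oshp]$, on which the continuous injection $\kappa$ has a continuous inverse. So $\kappa$ is a homeomorphism onto its image.

The groups $H_m$ with $m\in\Osh_+$ are exactly the conjugates of $K$. They are dense in the compact set $\{H_m:m\in\Oshp\}$, which is therefore $\Sat$. It follows that the image of $\kappa$ is $\Gpd_\Sat$. Finally, the identity $H_{gm}=gH_mg^{-1}$ gives equivariance on objects, and it gives $g'H_{gm}\cdot gH_m=g'gH_m$, so that $\kappa$ is a morphism of groupoids.
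\end{proof}

Theorems~\ref{thm-manifold}, \ref{thm-b} and~\ref{thm-satake} together prove the theorem stated in the introduction.

\begin{remark}
The $G$-orbits in $\Osh$ are the level sets of $\sign$. So the orbits in $\Sat$ are the spaces $\Sat_I\cong G/H_IA_I$ through the points $\cls{e,t_I}$, and the charts show that $\Sat_I\subseteq\overline{\Sat_J}$ if and only if $I\subseteq J$. Theorem~\ref{thm-satake} also shows that $\Gpd_\Sat$ is a locally compact Hausdorff groupoid with open source and target maps, since $\Gpd_+$ is the reduction of a Lie groupoid to a closed invariant set.
\end{remark}

\end{document}
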